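\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Definable types in $ACVF$ without maximal fields]{Definable types in algebraically closed valued fields, without maximal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cubides Kovacsics and Delon proved that, for a pair $K\prec L$ of algebraically closed valued fields, all types over $K$ realized in $L$ are definable exactly when the extension is separated and all 1-types over $vK$ realized in $vL$ are definable. We give a short proof, valid in all characteristics, whose only external input is quantifier elimination. The earlier arguments go through a maximal valued field. We replace this passage by a symmetry: far enough along a pseudo-Cauchy sequence which approaches none of finitely many given points, a quantifier-free formula cannot tell in which order two consecutive terms come.
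\end{abstract}

\maketitle

\section{Introduction}

Let $M\prec N$ be first order structures and $a$ a finite tuple from $N$. The type $tp(a/M)$ is \emph{definable} if, for each formula $\phi(x,y)$, the set $\{b\in M^{|y|}: N\models\phi(a,b)\}$ is definable in $M$ with parameters. In a stable theory this always holds. In an o-minimal theory, by a theorem of Marker and Steinhorn \cite{MS}, it holds for all tuples from $N$ as soon as it holds for all single elements. We keep the notation of \cite{CD}.

\begin{definition}
For $n\geq 1$, the symbol $T_n(M,N)$ stands for the assertion that every $n$-type over $M$ with a realization in $N$ is definable.
\end{definition}

Cubides Kovacsics and Delon showed in \cite{CD} that $T_n$ does not imply $T_{n+1}$ in the theory $ACVF$ of algebraically closed non-trivially valued fields. Their examples rest on the following characterization, which is the main theorem of that paper and the subject of this one (see Definition \ref{def:sep} for separated extensions).

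\begin{theorem}[Cubides Kovacsics--Delon]\label{main}
For models $(K\prec L,v)$ of $ACVF$, the following conditions are equivalent:
\begin{enumerate}
\item $T_n(K,L)$ holds for every $n\geq 1$;
\item the extension $(K\subseteq L,v)$ is separated, and the pair of ordered groups satisfies $T_1(vK,vL)$.
\end{enumerate}
\end{theorem}

Versions for other valued fields have since been proved in \cite{CY}, \cite{To} and \cite{CHY}. The difficulty lies in deducing from (1) that the extension is separated. The proof in \cite{CD} reduces to the case $vK=vL$ by two coarsenings, applies theorems of Baur \cite{Ba} and Delon \cite{De88}, and analyses a system of pseudo-Cauchy sequences. It concludes by the fact that definable chains of balls have non-empty intersection, which it transfers from a maximal model.

The shortest earlier route known to us has three steps.
\begin{enumerate}[(a)]
\item $K$ has a maximal immediate extension (Krull \cite{Kr}). This extension is spherically complete (Kaplansky \cite{Ka}) and algebraically closed, hence elementary.
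\item Finite-dimensional valued vector spaces over a spherically complete field have separated bases (Baur \cite{Ba}).
\item For a definable valuation on $K^n$, having a separated basis is a first order property, so it descends to $K$.
\end{enumerate}
A transfer of this kind is carried out by Johnson in \cite{Jo}, following Hrushovski \cite{Hr}. Hils and Rideau-Kikuchi \cite{HR} perform step (b) definably. They assume that definable chains of balls have non-empty intersection, and for $ACVF$ it is this assumption that is then supplied by (a).

The proof given here constructs no extension of $K$. It uses no transfinite argument, no theory of immediate extensions and no coarsening, and it does not need the Marker--Steinhorn theorem. Its core is the following statement, which we read off directly from a quantifier-free formula (the terms are explained in Definition \ref{def:qc}).

\begin{proposition}\label{max}
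Let $K$ be a model of $ACVF$ and $m\geq 1$. Every definable quasi-concave function on $K^m$ has a maximum.
\end{proposition}

Applied to $x\mapsto v(a-\sum x_ib_i)$, it yields a best approximation of $a$ in the span of the $b_i$, and hence separated bases.

Several ingredients are borrowed. The proof of $2\Rightarrow 1$ is Delon's argument from \cite{De89}, as presented in \cite{CD}, with the remark that it involves only one cut at a time. The passage from best approximations to separated bases is classical, see \cite{Ba} and \cite{Jo}. Evaluating polynomials along a pseudo-Cauchy sequence by means of a dominant term is the method of Ostrowski and Kaplansky \cite{Ka}. Convexity over valued fields is studied in \cite{CM}. The closest precedent for Proposition \ref{max} is \cite[Lemma 2.7.1]{CHR}, where a finite set of points controls a definable chain of balls in a Hensel minimal field of equicharacteristic zero. What we have not found elsewhere is the exchange of two consecutive terms in \eqref{eq:swap}, which needs no preparation theorem and is insensitive to the characteristic.

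Section 2 treats first the value group, then Proposition \ref{max}, and finally Theorem \ref{main}.

\section{Definable types in $ACVF$}

Throughout, $(K\prec L,v)$ are models of $ACVF$, with value groups $vK\prec vL$. We write $\mathcal O$ for the valuation ring of $K$ and set $v(0)=\infty$. Definable sets may have parameters. We take two facts for granted.
\begin{itemize}
\item In $ACVF$, every formula is equivalent to a Boolean combination of inequalities $v(P)\leq v(Q)$, where $P$ and $Q$ are polynomials with integer coefficients in its free variables (\cite{Ro}, see also \cite{HHM}).
\item The theory of non-trivial divisible ordered abelian groups eliminates quantifiers in the language $\{0,+,-,<\}$ (\cite[Section 3.1]{Ma}).
\end{itemize}

\begin{lemma}\label{generic}
Given $\alpha_0,\ldots,\alpha_d\in vK\cup\{\infty\}$, there is a finite set $E\subseteq vK$ such that
$$v\Big(\sum_{i} c_iz^i\Big)=\min_i\big(\alpha_i+iv(z)\big)$$
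for all $c_i\in K$ with $v(c_i)=\alpha_i$ and all $z\in K^\times$ with $v(z)\notin E$.
\end{lemma}

\begin{proof}
Let $E$ consist of the elements $(\alpha_i-\alpha_j)/(j-i)$, for $i<j$ with $\alpha_i,\alpha_j$ finite. If $v(z)\notin E$, the non-zero terms of the sum have distinct values.
\end{proof}

For $\gamma\in vL$, put $C_\gamma:=\{\delta\in vK:\delta\leq\gamma\}$.

\begin{lemma}\label{group}
$T_1(K,L)$ implies $T_1(vK,vL)$.
\end{lemma}

\begin{proof}
Let $\gamma=v(a)$ with $a\in L^\times$. The set $\{z\in K:v(z)\leq v(a)\}$ is defined in $K$ by a quantifier-free formula $\phi(z)$. Replacing each $v(\sum c_iz^i)$ in $\phi$ by $\min_i(v(c_i)+i\delta)$ gives a condition $\psi(\delta)$ which is definable in the ordered group $vK$. By Lemma \ref{generic}, $\psi(vK)$ and $C_\gamma$ differ by a finite set, so $C_\gamma$ is definable in $vK$. So is $\{\delta\in vK:\delta<\gamma\}$, which differs from it by at most one point.

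Now any formula in $\gamma$ and a tuple $\bar\delta$ from $vK$ is equivalent to a Boolean combination of conditions on $\bar\delta$ alone and of inequalities $\ell(\bar\delta)\leq\gamma$ and $\ell(\bar\delta)<\gamma$, where $\ell$ is a $\mathbb Q$-linear form. Hence $tp(\gamma/vK)$ is definable.
\end{proof}

\begin{definition}\label{def:qc}
Let $f$ be a function from $K^m$ to a linearly ordered set.
\begin{enumerate}
\item We call $f$ \emph{definable} if the relation $f(x)<f(x')$ is definable in $K$.
\item We call $f$ \emph{quasi-concave} if, for all $x,x'\in K^m$ and $t\in\mathcal O$,
$$f\big(x+t(x'-x)\big)\geq\min\{f(x),f(x')\}.$$
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Proposition \ref{max}]
Let $f$ be definable and quasi-concave, and assume first that $m=1$. For $r,y,y'\in K$ we have
\begin{equation}\label{eq:far}
f(r)<\min\{f(y),f(y')\}\ \Longrightarrow\ v(y-r)<v(y-y'),
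\end{equation}
because $v(y-r)\geq v(y-y')$ means that $r=y+t(y'-y)$ for some $t\in\mathcal O$.

Let $\phi(y,y')$ be a quantifier-free formula over $K$ defining $f(y)<f(y')$. Expand each polynomial $P$ occurring in $\phi$ as
$$P(Y,Y')=\sum_i P_i(Y)\,(Y'-Y)^i,\qquad P_i\in K[Y],$$
and let $R\subseteq K$ be the finite set of roots of all the non-zero $P_i$. If $f$ has no maximum, we can choose $y_0,y_1,\ldots\in K$ such that
$$f(r)<f(y_0)<f(y_1)<\cdots\qquad\text{for all }r\in R.$$
We apply \eqref{eq:far} twice.
\begin{itemize}
\item With $(r,y_0,y_k)$, it gives $v(y_k-r)=v(y_0-r)$ for all $r\in R$. Since $P_i$ is zero or splits over $K$, the value $\alpha_{P,i}:=v(P_i(y_k))$ does not depend on $k$.
\item With $(y_k,y_{k+1},y_{k+2})$, it shows that the values $\delta_k:=v(y_{k+1}-y_k)$ are strictly increasing, so they eventually avoid any finite set.
\end{itemize}
By Lemma \ref{generic}, for large $k$ every polynomial $P$ of $\phi$ therefore satisfies
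\begin{equation}\label{eq:swap}
v\big(P(y_k,y_{k+1})\big)=\min_i\,(\alpha_{P,i}+i\delta_k)=v\big(P(y_{k+1},y_k)\big).
\end{equation}
Thus $\phi(y_k,y_{k+1})$ and $\phi(y_{k+1},y_k)$ have the same truth value. This is absurd, as $f(y_k)<f(y_{k+1})$.

Now let $m>1$. For each $y\in K$, the function $x\mapsto f(y,x)$ on $K^{m-1}$ is definable and quasi-concave, so by induction it has a maximum $g(y)$. The function $g$ is definable, since $g(y)<g(y')$ if and only if $\exists x'\,\forall x\;f(y,x)<f(y',x')$. It is quasi-concave: if $g(y)=f(y,x)$, $g(y')=f(y',x')$ and $t\in\mathcal O$, then
$$g\big(y+t(y'-y)\big)\geq f\big(y+t(y'-y),\,x+t(x'-x)\big)\geq\min\{g(y),g(y')\}.$$
By the case $m=1$, $g$ has a maximum, and this is a maximum of $f$.
\end{proof}

The next notion is due to Baur \cite{Ba}.

\begin{definition}\label{def:sep}
A basis $b_1,\ldots,b_m$ of a $K$-subspace of $L$ is \emph{separated} if
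$$v\Big(\sum_i x_ib_i\Big)=\min_i v(x_ib_i)\qquad\text{for all }x\in K^m.$$
The extension $(K\subseteq L,v)$ is \emph{separated} if each finite-dimensional $K$-subspace of $L$ has such a basis.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with $2\Rightarrow 1$. By quantifier elimination, it suffices to show that for $P,Q\in L[X_1,\ldots,X_m]$ the set of $x\in K^m$ with $v(P(x))\leq v(Q(x))$ is definable in $K$. Take a separated basis $b_1,\ldots,b_s$ of the $K$-span of $1$ and the coefficients of $P$ and $Q$. Write $P=\sum b_iP_i$ and $Q=\sum b_jQ_j$, where $P_i$ and $Q_j$ have coefficients in $K$. For $x\in K^m$, the inequality becomes
$$\bigvee_i\bigwedge_j\ v\big(b_iP_i(x)\big)\leq v\big(b_jQ_j(x)\big).$$
The condition indexed by $(i,j)$ says that either $Q_j(x)=0$, or $P_i(x)Q_j(x)\neq0$ and $v(P_i(x)/Q_j(x))\in C_{v(b_j/b_i)}$. By $T_1(vK,vL)$, the set $C_{v(b_j/b_i)}$ is definable in $vK$. As $vK$ is interpretable in $K$, the condition is definable in $K$.

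\medskip

We turn to $1\Rightarrow 2$. Lemma \ref{group} gives $T_1(vK,vL)$. We show by induction on the dimension that each finite-dimensional $K$-subspace $V$ of $L$ has a separated basis, the case $\dim V\leq 1$ being clear. Write $V=U\oplus Ka$, let $b_1,\ldots,b_m$ be a separated basis of $U$, and put
$$h(x):=a-\sum_i x_ib_i,\qquad f(x):=v(h(x))\qquad(x\in K^m).$$
The function $f$ is definable because $tp(a,b_1,\ldots,b_m/K)$ is. It is quasi-concave because $h(x+t(x'-x))=(1-t)h(x)+th(x')$. By Proposition \ref{max}, the set $a+U$ contains an element $b$ of maximal value. Then
$$v(b+u)=\min\{v(b),v(u)\}\qquad\text{for all }u\in U.$$
Indeed, this is automatic if $v(u)<v(b)$. Otherwise $v(b+u)\geq v(b)$, and equality holds by the choice of $b$. Scaling, we get $v(\lambda b+u)=\min\{v(\lambda b),v(u)\}$ for all $\lambda\in K$ and $u\in U$. Hence $b_1,\ldots,b_m,b$ is a separated basis of $V$.
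\end{proof}

\begin{remark}
The proof also keeps track of $n$: if $T_n(K,L)$ holds, then every $K$-subspace $V$ of $L$ of dimension at most $n+1$ has a separated basis. After dividing $V$ by one of its non-zero elements, we may assume that $V=K+Ka_1+\cdots+Ka_n$, and the induction above then uses only the definability of $tp(a_1,\ldots,a_n/K)$.
\end{remark}

\begin{remark}
The fact about chains of balls on which the earlier proofs rely is itself a special case of Proposition \ref{max}. Given a definable chain $(B_s)_{s\in S}$ of non-empty balls in $K$, the sets $f(y):=\{s\in S:y\in B_s\}$ are linearly ordered by inclusion, and $f$ is definable and quasi-concave. A point at which $f$ is maximal lies in every $B_s$.
\end{remark}

\end{document}
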